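\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumitem,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{The sharp Dirac--Erd\H os bound for $k$ disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1963, Dirac and Erd\H os proved that for $k\ge3$ a graph has $k$ disjoint cycles if its vertices of degree at least $2k$ outnumber its vertices of degree at most $2k-2$ by at least $k^2+2k-4$. Kierstead, Kostochka and McConvey showed that a difference of $2k$ is enough in graphs with at least $19k$ vertices. They asked whether it is enough in all graphs with at least $4k+1$ vertices. We prove that it is, for every $k\ge2$. Neither $2k$ nor $4k+1$ can be lowered.
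\end{abstract}

\maketitle
\noindent{\small Mathematics Subject Classification: 05C35, 05C38, 05C70.}

\noindent{\small Keywords: Disjoint cycles, disjoint triangles, degree conditions, graph packing.}

\section{Introduction}

Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. We write $|G|$, $\|G\|$, $\delta(G)$ and $\alpha(G)$ for the order, size, minimum degree and independence number of $G$, and $G\vee H$ for the join of $G$ and $H$. Given $k$, a vertex is \emph{high} if its degree is at least $2k$, and \emph{low} if its degree is at most $2k-2$. Let $h_k(G)$ and $\ell_k(G)$ count the high and the low vertices.

The study of degree conditions for disjoint cycles goes back to two papers from 1963.

\begin{theorem}[\cite{CH}]\label{ch}
If $k\ge1$, $|G|\ge3k$ and $\delta(G)\ge2k$, then $G$ has $k$ disjoint cycles.
\end{theorem}

\begin{theorem}[\cite{DE}]
If $k\ge3$ and $h_k(G)-\ell_k(G)\ge k^2+2k-4$, then $G$ has $k$ disjoint cycles.
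\end{theorem}

The difference $h_k-\ell_k$ must be at least $2k$ in any such theorem. Indeed, for $n\ge4k-1$ the graph $K_{2k-1,n-2k+1}$ has $h_k-\ell_k=2k-1$ and at most $k-1$ disjoint cycles. Kierstead, Kostochka and McConvey~\cite{KKM1} proved that for $k\ge2$ a difference of $3k$ always suffices, and that $2k$ suffices for planar graphs.

They also found small graphs for which $2k$ is not enough. Delete from $K_{3k-1}$ all edges inside a $k$-set, add a vertex $x$ adjacent exactly to that set, and attach $i$ leaves to $x$, where $0\le i\le k$. Call the result $G_{k,i}$. Its cycles use only $3k$ of its vertices, and $x$ is in no triangle, so it has no $k$ disjoint cycles. The graph $G_{k,k}$ has $4k$ vertices and $h_k-\ell_k=2k$. This led them to ask:

\begin{question}[\cite{KKM1}]\label{q}
Let $k\ge2$. Must a graph $G$ with $|G|\ge4k+1$ and $h_k(G)-\ell_k(G)\ge2k$ have $k$ disjoint cycles?
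\end{question}

The best previous result that we know of is from their second paper on the subject.

\begin{theorem}[\cite{KKM2}]
If $k\ge2$, $|G|\ge19k$ and $h_k(G)-\ell_k(G)\ge2k$, then $G$ has $k$ disjoint cycles.
\end{theorem}

Our main result, Theorem~\ref{main}, answers Question~\ref{q} affirmatively for all $k\ge2$.

Part of the proof resembles the solution by Kierstead, Kostochka and Yeager~\cite{KKY2} of Dirac's question on multigraphs. A double edge is a cycle with only two vertices. They set aside a maximum matching of double edges, apply a theorem with smaller $k$ to the rest, and exchange edges of the matching when the rest is exceptional. Here a similar role is played by triangles through low vertices, since such a triangle contains at most two vertices that are not low.

Two tools are borrowed. From \cite{KKM2} we take the contraction of edges at low vertices and the shifting of vertices along a chain of triangles. The choice of a shortest family of cycles, followed by an optimization of the remaining forest, is as in \cite{En,KKY1}. What is new is a weighted statement in which a low vertex counts toward the order of the graph once it is covered by a triangle. It allows us to cover \emph{all} low vertices and to keep them covered.

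Section~\ref{pre} contains notation, the results we quote, and the statement of Theorem~\ref{main}. The proof occupies Sections~\ref{cover} and~\ref{pack}.

\section{Preliminaries and statement of the main result}\label{pre}

\subsection{Notation}
We identify subgraphs with their vertex sets when convenient. For disjoint $A,B\subseteq V(G)$, let $\|A,B\|$ be the number of edges between $A$ and $B$; we say that $A$ \emph{sends} $\|A,B\|$ edges to $B$. A vertex $v$ \emph{dominates} a triangle $T$ if $v\notin T$ and $\|v,T\|=3$. A \emph{bud} of a forest is a vertex whose degree in the forest is at most $1$. The \emph{$2$-core} of $G$ is its largest subgraph with minimum degree at least $2$. The following fact is used often without comment:
\begin{equation}\label{two}
\text{if $A$ and $B$ are disjoint and connected and $\|A,B\|\ge2$, then $G[A\cup B]$ has a cycle.}
\end{equation}

\subsection{Preliminaries and main result}
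Kierstead, Kostochka and Yeager refined Theorem~\ref{ch} as follows.

\begin{theorem}[\cite{KKY1}]
Let $k\ge2$, $|G|\ge3k$ and $\delta(G)\ge2k-1$. If $G$ has no $k$ disjoint cycles, then $\alpha(G)\ge|G|-2k+1$, or $k$ is odd and $G=\overline K_k\vee(K_k\cup K_k)$, or $k=2$ and $G$ is a wheel.
\end{theorem}

Each of these exceptional graphs has at most $2k-1$ high vertices. So, as noted in \cite{KKM2}:

\begin{cor}\label{kky}
If $k\ge2$, $|G|\ge3k$, $\delta(G)\ge2k-1$ and $h_k(G)\ge2k$, then $G$ has $k$ disjoint cycles.
\end{cor}

For $k=2$ we need a special case of a lemma from \cite{KKM1}, which is restated in \cite[Section~3]{KKM2}.

\begin{lemma}[\cite{KKM1}]\label{core}
If $h_2(G)-\ell_2(G)\ge4$ and the $2$-core of $G$ has at least $7$ vertices, then $G$ has two disjoint cycles.
\end{lemma}

We can now state the main result.

\begin{theorem}\label{main}
Let $k\ge2$. If $h_k(G)-\ell_k(G)\ge2k$ and at least $3k+1$ vertices of $G$ are not low, then $G$ has $k$ disjoint cycles.
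\end{theorem}

Let $f(n,k)$ be the least $t$ such that every $n$-vertex graph with $h_k-\ell_k\ge t$ has $k$ disjoint cycles. The first assertion below answers Question~\ref{q}.

\begin{cor}
Let $k\ge2$. Then $f(n,k)=2k$ for all $n\ge4k+1$, and $f(4k,k)=2k+1$. If $3k\le n<4k$, then $|f(n,k)-(6k-n)|\le1$.
\end{cor}

\begin{proof}
Since $n-\ell_k\ge h_k$, we have $2(n-\ell_k)\ge n+h_k-\ell_k$. So Theorem~\ref{main} gives $f(n,k)\le\max\{2k,6k+1-n\}$. The lower bounds come from $K_{2k-1,n-2k+1}$, from $G_{k,k}$, and from $G_{k,n-3k}$, which has $h_k-\ell_k\ge6k-2-n$.
\end{proof}

We prove Theorem~\ref{main} in a stronger form. Let $G=(V,E)$ and $L\subseteq V$, and put $U=V\smallsetminus L$. The vertices of $L$ are called \emph{light}; their degrees are arbitrary. Define the \emph{weight} of a vertex by
\[
\omega(v)=\begin{cases}-1&\text{if }v\in L,\\ \min\{1,\ d(v)-2k+1\}&\text{if }v\in U,\end{cases}
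\]
and let $\omega(A)=\sum_{v\in A}\omega(v)$. Thus $\omega(v)\le1$ for all $v$, and
\begin{equation}\label{deg}
d(v)\ge2k-1+\omega(v)\quad\text{for all }v\in U.
\end{equation}
A triangle is \emph{single} if it has exactly one light vertex, and \emph{double} if it has exactly two. Let $\cS$ be a set of disjoint triangles, each single or double, and let $S$ be the set of their vertices. We call $(G,L,\cS)$ a \emph{$k$-frame} if
\[
\omega(V)\ge2k\qquad\text{and}\qquad|U\cup S|\ge3k+1.
\]

\begin{theorem}\label{frame}
If $k\ge2$ and $(G,L,\cS)$ is a $k$-frame, then $G$ has $k$ disjoint cycles.
\end{theorem}

Theorem~\ref{main} is the case in which $L$ is the set of low vertices and $\cS=\emptyset$.

\section{Proof of Theorem~\ref{frame}: covering the light vertices}\label{cover}

Suppose the theorem is false. Choose $k\ge2$ and a $k$-frame $(G,L,\cS)$ such that $G$ has no $k$ disjoint cycles and, in this order of priority,
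\begin{enumerate}[label=(O\arabic*)]
\item $k$ is minimum;
\item $|G|$ is minimum;
\item $|L\cap S|$ is maximum;
\item $\|G\|$ is minimum.
\end{enumerate}
Call every such frame \emph{extremal}. The claims of this section hold for all extremal frames. Our goal is to show that $L\subseteq S$ and that no vertex of $U$ is low. Note that moving a low vertex from $U$ to $L$ does not decrease $\omega(V)$.

\begin{claim}\label{unc}
If $x\in L\smallsetminus S$, then $N(x)\subseteq U$, $d(x)\ge2$, and every edge at $x$ is in a triangle.
\end{claim}

\begin{proof}
An edge from $x$ to $L$ could be deleted, contrary to (O4). If $d(x)\le1$, then deleting $x$ does not decrease the total weight, contrary to (O2). Suppose $xy$ is in no triangle. Contract $xy$, and name the new vertex $y$. No vertex of $U$ loses degree, and $\cS$ is unchanged. Disjoint cycles of the new graph yield disjoint cycles of $G$. This again contradicts (O2).
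\end{proof}

\begin{claim}
$k\ge3$.
\end{claim}

\begin{proof}
Suppose $k=2$. By Claim~\ref{unc}, every light vertex has degree at least $2$. Suppose some $x\in U$ has $d(x)\le1$; then $\omega(x)\le-2$. If $|U\cup S|\ge8$, then moving $x$ to $L$ gives an extremal frame that violates Claim~\ref{unc}. So $|U\cup S|=7$. Now $\omega(V)\ge4$ forces $L=\emptyset$, and the six vertices other than $x$ are high. By Corollary~\ref{kky}, $G-x$ has two disjoint cycles, a contradiction.

Hence $\delta(G)\ge2$. Attach $1-\omega(v)$ new leaves to each $v\in U$. All vertices of $U$ become high, so the new graph has $h_2-\ell_2\ge\omega(V)\ge4$. Its $2$-core is $G$, and $|G|\ge7$. By Lemma~\ref{core}, $G$ has two disjoint cycles, a contradiction.
\end{proof}

The next claim is the only place where we use (O1).

\begin{claim}\label{dom}
Let $\emptyset\ne\cB\subseteq\cS$. Let $X$ be the set of vertices of $U$ that lie on no triangle of $\cB$ and dominate some triangle of $\cB$. Then $|X|\ge2$. If $X=\{x,y\}$ and $xy\in E$, then $x$ dominates a single triangle of $\cB$.
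\end{claim}

\begin{proof}
Suppose not. Then either $|X|\le1$, or $X=\{x,y\}$, $xy\in E$, and the only triangles of $\cB$ that $x$ dominates are double. Let $\cB$ have $b_1$ single and $b_2$ double triangles, and put $b=b_1+b_2$. Then $b\le k-1$, and the triangles of $\cB$ have total weight at most $b_1-b_2$.

\medskip
\textbf{Case 1:} $b\le k-2$. Delete the triangles of $\cB$ to get $G'$, and compute weights in $G'$ with $k'=k-b$ in place of $k$. A vertex of $U$ that dominates $t$ triangles of $\cB$ loses at most $2b+t$ neighbors, so its weight drops by at most $t$. The sum of these numbers $t$ is at most $b_1+2b_2$. So $G'$ has total weight at least
\[
2k-(b_1-b_2)-(b_1+2b_2)\ge2k'.
\]
Also $|U\cup S|$ drops by $3b$. Thus $(G',L\cap V(G'),\cS\smallsetminus\cB)$ is a $k'$-frame. By (O1), $G'$ has $k'$ disjoint cycles, and so $G$ has $k$, a contradiction.

\medskip
\textbf{Case 2:} $b=k-1$. Then $\cB=\cS$, $R:=G-S$ is a forest, and $\omega(R)\ge k+1\ge4$. It is enough to find two disjoint cycles in $G[R\cup T]$ for some $T\in\cS$.

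Call a subtree $B$ of $R-X$ \emph{heavy} if $\omega(B)\ge1$ and $\|B,R-B\|\le1$. Let $B$ be heavy, $p=|B\cap U|\ge1$, and $T\in\cS$. Each $v\in B\cap U$ sends at most two edges to each triangle of $\cS$. So \eqref{deg} gives $\|v,T\|\ge3+\omega(v)-d_R(v)$. Moreover,
\[
\omega(B\cap U)=\omega(B)+|B|-p\quad\text{and}\quad\sum_{v\in B\cap U}d_R(v)\le(|B|-1)+(p-1)+1.
\]
Hence $2p\ge\|B\cap U,T\|\ge p+\omega(B)+1\ge p+2$. So $p\ge2$ and $\|B,T\|\ge4$. Since each vertex of $T$ has at most $p$ neighbors in $B\cap U$, we obtain
\begin{equation}\label{heavy}
\|B,z\|\ge2\text{ for some }z\in T,\quad\text{and}\quad\|B,T-z'\|\ge2\text{ for every }z'\in T.
\end{equation}

Suppose some $v\in X$ exists, and let $v$ dominate $T\in\cS$. As $R[X]$ is connected, each component of $R-X$ sends at most one edge to $X$. As $\omega(R-X)\ge2$, some component $B$ of $R-X$ is heavy. With $z$ as in \eqref{heavy}, both $B+z$ and $T-z+v$ contain cycles.

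So $X=\emptyset$. By \eqref{heavy}, it suffices to find two disjoint heavy subtrees. If two components of $R$ have positive weight, take these. Otherwise some component $Q$ has $\omega(Q)\ge2$. Root $Q$. Among the subtrees of positive weight that consist of a vertex and all its descendants, let $B$ be minimal. Then $\omega(B)=1$, so $B$ and $Q-B$ are both heavy.
\end{proof}

Claim~\ref{dom} lets us exchange triangles of $\cS$. Form a digraph on $\cS$ with an arc $TT'$ whenever a vertex of $T\cap U$ dominates $T'$. Given $z\in C\in\cS$, let $\cB$ be the set of triangles from which $C$ is reachable, including $C$. Let $X_z$ be the corresponding set $X$ of Claim~\ref{dom}. By the definition of $\cB$, we have $X_z\subseteq U\smallsetminus S$.

Let $v\in X_z$. There is a directed path $T_1\dots T_j$ with $T_j=C$ such that $v_0:=v$ dominates $T_1$. For $1\le i<j$ let $v_i\in T_i\cap U$ dominate $T_{i+1}$, and put $v_j=z$. Replace each $T_i$ by $T_i-v_i+v_{i-1}$. We call this \emph{releasing $z$ by $v$}. The new triangles cover $S-z+v$, and every light vertex other than $z$ stays in its triangle. If $z\in U$, then the new frame is again extremal.

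Call a vertex \emph{weak} if it is in $L\smallsetminus S$, or if it is in $U$ and is low.

\begin{claim}\label{tri}
No triangle contains a weak vertex $x$ and a vertex $y\in U-x$.
\end{claim}

\begin{proof}
Suppose $xyz$ is such a triangle. If $x\in S$, then $x\in U$, and we release $x$. If now $y\in S$, we release $y$ by a vertex other than $x$; this is possible since $|X_y|\ge2$. So we may assume $x,y\notin S$.

Put $L'=L\cup\{x\}$. It is enough to find disjoint triangles that cover $(L\cap S)+x$ and have one or two vertices of $L'$ each. With $L'$ they form a $k$-frame, because neither $\omega(V)$ nor $|U\cup S|$ decreases, and this contradicts (O3).

If $z\notin S$, add $xyz$ to $\cS$. If $x\in U$ and $x$ dominates a single triangle $T\in\cS$, then replace a vertex of $T\cap U$ by $x$. In the remaining case $z\in S$, and Claim~\ref{dom} yields $v\in X_z\smallsetminus\{x,y\}$; here we use that $x\notin X_z$ when $x$ is light. Release $z$ by $v$, add $xyz$, and discard any triangle that is left without a light vertex.
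\end{proof}

Claims~\ref{unc} and~\ref{tri} show that $L\subseteq S$ in every extremal frame. In particular, $|G|=|U\cup S|$.

\begin{claim}\label{nolow}
No vertex of $U$ is low.
\end{claim}

\begin{proof}
Suppose $x\in U$ has degree $2k-a$, where $a\ge2$. After releasing $x$ if necessary, $x\notin S$. If $|G|\ge3k+2$, then moving $x$ to $L$ gives an extremal frame with a light vertex outside $S$. So $|G|=3k+1$.

Let the \emph{cost} of a vertex $v$ be $1-\omega(v)$. Costs are nonnegative and sum to at most $k+1$. The vertex $x$ costs $a$, and each light vertex costs $2$. Put $I=N(x)$. By Claim~\ref{tri}, a vertex of $I\cap U$ has no neighbor in $I$, so its degree is at most $|G|-|I|=k+1+a$. If $a\le k-2$, then every vertex of $I$ has positive cost, and the total cost is at least $a+|I|=2k>k+1$. Thus $k-1\le a\le k+1$, and the vertices other than $x$ cost at most $2$ in total.

\medskip
\textbf{Case 1:} no vertex other than $x$ costs $2$. Then $L=\emptyset$. Apart from $x$, all degrees are at least $2k-1$, and at most two of them equal $2k-1$. Contract an edge $xy$. It is in no triangle and $|I|\ge k-1\ge2$, so no vertex of $V-x$ loses degree. By Corollary~\ref{kky}, the resulting $3k$-vertex graph has $k$ disjoint cycles. Hence so does $G$, a contradiction.

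\medskip
\textbf{Case 2:} some $u\ne x$ costs $2$. Then $a=k-1$, $|I|=k+1$, and all vertices other than $x$ and $u$ are high vertices of $U$. So $N(y)=V\smallsetminus I$ for every $y\in I-u$. Put $W=V\smallsetminus(I+x)$; then $|W|=2k-1$. Each vertex of $W-u$ has at least $k-1$ neighbors in $W$, and if it has exactly $k-1$, then it is adjacent to all of $I$.

If $u\in W$, put $p=u$. If $u\in I$, let $p\in W$ be a neighbor of $u$. Such a neighbor exists, since $I$ is independent and $d(u)\ge2$ (either $u\in L\subseteq S$ or $d(u)=2k-2$). In both cases $p$ is adjacent to all of $I$.

We claim that $G[W]$ has a matching of size $k-1$ whose missed vertex is adjacent to all of $I$. Let $M$ be a maximum matching of $G[W-p]$. We are done if $M$ is perfect, so suppose it misses $q$ and $q'$. By maximality, the degrees of $q$ and $q'$ in $G[W-p]$ sum to at most $2|M|\le2k-4$. Each is at least $k-2$, so equality holds throughout. Thus $|M|=k-2$, and $q$ and $q'$ are adjacent to $p$ and to all of $I$. The matching $M+pq$, which misses $q'$, proves the claim.

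The missed vertex, $x$, and two vertices of $I$ form a $4$-cycle; if $u\in I$, let $u$ be one of the two. The other $k-1$ vertices of $I$ extend the matching edges to triangles. So $G$ has $k$ disjoint cycles, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{frame}: completing the packing}\label{pack}

We now know that $k\ge3$, $|G|\ge3k+1$, $L\subseteq S$, and $\omega(v)\in\{0,1\}$ for all $v\in U$. We will contradict $\omega(V)\ge2k$.

A set $\cC$ of disjoint cycles is \emph{admissible} if every light vertex lies on a triangle of $\cC$ and no triangle of $\cC$ has three light vertices. For example, $\cS$ is admissible. An admissible set is \emph{optimal} if it has as many cycles as possible and, subject to this, as few vertices as possible. Let $\cC$ be optimal, put $c=|\cC|\le k-1$, and let $R=G-\bigcup\cC$ be its \emph{remainder}. Then $R$ is a forest and $V(R)\subseteq U$. The numbers $c$ and $|R|$ do not depend on the choice of $\cC$.

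A cycle $C\in\cC$ with $|C|\ge4$ has no light vertex. By optimality it has no chord, and for all $v\in R$,
\begin{equation}\label{long}
\|v,C\|\le2,\text{ with equality only if $|C|=4$ and the two neighbors of $v$ are opposite.}
\end{equation}
Suppose $C\in\cC$, $z\in C\cap U$, and $v\in R$ is adjacent to both neighbors of $z$ on $C$. Then we may \emph{swap} $v$ with $z$, and we get an optimal set with remainder $R-v+z$. A triangle with a light vertex has weight at most $1$.

The next claim adapts a standard shortening argument (compare \cite{En}).

\begin{claim}\label{cc}
If $C,C'\in\cC$ are distinct and $m:=|C|\ge\max\{4,|C'|\}$, then $\|C,C'\|\le2m$.
\end{claim}

\begin{proof}
Suppose not. Then some $v\in C$ has $j\ge3$ neighbors on $C'$.

First let $C'$ be a triangle. Two disjoint triangles in $G[C\cup C']$ that cover $C'$ would contradict optimality. As $v$ dominates $C'$, no $z\in C'$ has two consecutive neighbors on the path $C-v$. So $2m-2\le3\lceil(m-1)/2\rceil$. Hence $m=4$, and both ends $v',v''$ of $C-v$ dominate $C'$. For $z\in C'$, the triangles $vv'z$ and $C'-z+v''$ give a contradiction.

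Now let $|C'|\ge4$. The neighbors of $v$ divide $C'$ into edge-disjoint paths $P_1,\dots,P_j$, and each $P_i+v$ contains a cycle. If $\|C-v,C'-P_i\|\ge3$, then $(C-v)\cup(C'-P_i)$ induces more edges than vertices. It then has a cycle that misses one of its vertices, contrary to optimality. Each vertex of $C'$ is on at most two of the paths, so
\[
(j-2)(2m+1-j)\le\sum_{i=1}^j\|C-v,C'-P_i\|\le2j.
\]
As $j\le m$, this forces $j=3$ and $m=|C'|=4$, with equality throughout. By equality, the vertex of $C'$ that is not adjacent to $v$ has no neighbor on $C$. By symmetry, some vertex of $C$ has no neighbor on $C'$. What remains is two completely joined $3$-vertex paths. They contain two disjoint triangles, contrary to optimality.
\end{proof}

\begin{claim}\label{four}
$|R|\ge4$.
\end{claim}

\begin{proof}
Suppose $|R|\le3$, and choose an optimal $\cC$ with $\omega(R)$ maximum. Since $|G|\ge3k+1$, a longest cycle $C\in\cC$ has length $m\ge4$. By \eqref{deg} and Claim~\ref{cc},
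\begin{equation}\label{sum}
m(2k-1)+\omega(C)\le\sum_{v\in C}d(v)\le2mc+\|C,R\|.
\end{equation}
So $\|C,R\|\ge m$. By \eqref{long}, $m=4$ and $2\le|R|\le3$, and then \eqref{sum} gives $c=k-1$.

Let $t$ be the number of triangles of $\cC$ that are dominated by a vertex of $R$. If $T$ is such a triangle, then no $z\in T$ has two consecutive neighbors on $C$, since otherwise two triangles could replace $C$ and $T$. So $\|C,T\|\le6$, and \eqref{sum} improves to
\begin{equation}\label{c4}
\omega(C)+2t\le2|R|-4\le2\quad\text{for every $4$-cycle }C\in\cC.
\end{equation}
Moreover,
\begin{equation}\label{zero}
\text{if $v\in R$, $\omega(v)=0$, and $T\in\cC$ is a triangle with $\|v,T\|\ge2$, then $\omega(T)\le2$.}
\end{equation}
This is clear if $T$ has a light vertex. Otherwise $v$ can be swapped with a vertex of $T$, and that vertex has weight $0$ by the maximality of $\omega(R)$.

Suppose $t=0$. Then each bud of $R$ has degree at most $1+2(k-1)$. So it has weight $0$ and sends exactly two edges to each cycle of $\cC$. As $R$ has two buds, $\omega(R)\le1$. By \eqref{c4} and \eqref{zero}, $\omega(V)\le1+2(k-1)$, a contradiction.

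So $t=1$, $|R|=3$, and $\omega(C)=0$. Let $T$ be the dominated triangle. Suppose a bud $v$ has weight $0$. It sends at least $2k-2$ edges to the cycles, so at most one cycle receives fewer than two of them. By \eqref{c4} and \eqref{zero}, the cycles other than $C$ have total weight at most $2(k-2)+1$. As $\omega(R)\le2$, we get $\omega(V)\le2k-1$, a contradiction.

Thus every bud is high. So every bud has degree $1$ in $R$ and dominates $T$. Hence $R$ is a path $vuv'$. Since $d(u)\ge2k-1>2+2(k-2)$, the vertex $u$ has a neighbor $z\in T$. Replacing $T$ by $vuz$ and $T-z+v'$ gives $k$ disjoint cycles, a contradiction.
\end{proof}

From now on, choose an optimal $\cC$ such that the matching number of $R$ is maximum. We claim that for distinct $v,v'\in R$,
\begin{equation}\label{miss}
\text{if a maximum matching of $R$ misses $v$ and $v'$, then $\|\{v,v'\},C\|\le4$ for all $C\in\cC$.}
\end{equation}
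Otherwise, by \eqref{long}, $C$ is a triangle, and we may assume that $v$ dominates $C$ and $v'$ is adjacent to both vertices of $C-z$ for some $z\in C$. If $z\in U$, swap $v'$ with $z$. If $z$ is light, then $C-z$ contains a vertex of $U$, and we swap $v$ with it. Either way the matching gains an edge, a contradiction.

\begin{claim}
$c=k-1$.
\end{claim}

\begin{proof}
Suppose $c\le k-2$. Root each component of $R$. Choose a maximum matching $M$ of $R$ so that the sum of the depths of the missed vertices is maximum. A missed vertex has no child: such a child would be matched to a child of its own, and exchanging edges would increase the sum. So the missed vertices are buds. Each bud sends at least $2k-2>2c$ edges to the cycles. By \eqref{miss}, $M$ misses at most one vertex.

Hence $|M|\ge2$, and the degrees in $R$ sum to at most $2|R|-2\le4|M|$. So there are two edges $ab,a'b'\in M$ whose four ends have degree sum at most $8$ in $R$. These ends send at least $4(2k-1)-8>8c$ edges to the cycles, and so at least $9$ to some $T\in\cC$. By \eqref{long}, $T$ is a triangle, and we may assume $a$ dominates it.

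If $a'$ and $b'$ have a common neighbor $z\in T$, take the triangles $a'b'z$ and $T-z+a$. Otherwise $b$ also dominates $T$, and one of $a',b'$, say $a'$, is adjacent to both vertices of $T-z$ for some $z\in T$. Then take $abz$ and $T-z+a'$. In both cases the two triangles cover $T$, so we get a larger admissible set, a contradiction.
\end{proof}

Consequently, for every optimal set $\cC'$ with remainder $R'$,
\begin{equation}\label{no2}
G[R'\cup C]\text{ has no two disjoint cycles for any }C\in\cC'.
\end{equation}

\begin{claim}\label{star}
$R$ has no two disjoint edges.
\end{claim}

\begin{proof}
Suppose it has. Then there are disjoint subtrees $A$ and $B$, with at least two vertices each, that are either two components of $R$ or the two parts into which the deletion of an edge splits a component. Let $A_0$ consist of two leaves of $A$, and $B_0$ of two leaves of $B$. Each of these pairs has degree sum at most $3$ in $R$. So each sends at least $4k-5$ edges to the cycles.

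Let $C\in\cC$. We first show that $\|A_0,C\|\ge4$ implies $\|B_0,C\|\le2$. Suppose instead that $\|B_0,C\|\ge3$. If $|C|\ge4$, then by \eqref{long}, $C$ is a $4$-cycle and each of its edges receives two edges from $A_0$. One of two opposite edges of $C$ receives at least two edges from $B_0$, contrary to \eqref{no2}. If $C$ is a triangle, choose $z\in C$ with $\|A_0,z\|=2$. By \eqref{no2}, $\|B_0,C-z\|\le1$, so $\|B_0,z\|=2$. But $\|A_0,C-z\|\ge2$, again contrary to \eqref{no2}.

Next, if $\|A_0,C\|=6$, then $\|B_0,C\|\le1$. Otherwise $\|B_0,C-z\|\ge2$ for some $z\in C$, while $\|A_0,z\|=2$. The same statements hold with $A$ and $B$ interchanged. So $\|A_0\cup B_0,C\|\le7$, and equality requires one of the pairs to send at least five edges to $C$.

Therefore $8k-10\le7(k-1)$. So $k=3$, and equality holds for every choice of $A,B,A_0,B_0$. Thus both pairs always have weight $0$ and degree sum exactly $3$ in $R$. It follows that $R$ has only one component $Q$ with an edge, and that $A$ and $B$ are paths joined end to end. So $Q$ is a path. Every vertex of $Q$ is in $A_0\cup B_0$ for some choice, and hence $\omega(Q)=0$. Equality also shows that both cycles of $\cC$ are triangles, and that each contains a common neighbor of $A_0$ or of $B_0$.

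By Corollary~\ref{kky}, $L\ne\emptyset$. So the two triangles have total weight at most $4$. As $\omega(V)\ge6$, some isolated vertex $v$ of $R$ is high, and it dominates both triangles. Let $T$ be one of them, and let $z\in T$ be a common neighbor of $A_0$ or of $B_0$. Then $Q+z$ and $T-z+v$ contain disjoint cycles, contrary to \eqref{no2}.
\end{proof}

By Claims~\ref{four} and~\ref{star}, $R$ has at least four vertices and consists of a star and possibly some isolated vertices. Let $v$ and $v'$ be buds missed by a maximum matching of $R$. By \eqref{miss}, together they send at most $4k-4$ edges to the cycles, and each of them sends at least $2k-2$. So both have degree $1$ in $R$ and weight $0$, and together they send exactly four edges to each cycle.

An isolated vertex of $R$ would belong to such a pair. So $R$ is a star with at least three leaves, and any two leaves form such a pair. Hence $\omega(R)\le1$, and every leaf sends exactly two edges to each cycle of $\cC$. In particular, these cycles have length at most $4$, and any two leaves have a common neighbor in each triangle of $\cC$.

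Finally, we show that $\omega(C)\le2$ for all $C\in\cC$. We may assume $C$ has no light vertex. Fix a leaf $v$ of $R$. It is enough to show that each $z\in C$ not adjacent to $v$ has weight $0$. Swap $v$ with $z$. The new remainder is a forest, so $z$ has at most one neighbor in the star $R-v$.

Suppose $z$ dominates a triangle $T$ of the new optimal set. Since $zv\notin E$, we have $T\in\cC$. Two leaves of $R$ other than $v$ have a common neighbor $z'\in T$. Then $R-v+z'$ and $T-z'+z$ contain disjoint cycles, contrary to \eqref{no2}. So, using \eqref{long}, $z$ sends at most two edges to each cycle of the new set. Thus $d(z)\le2k-1$ and $\omega(z)=0$.

Altogether $\omega(V)\le1+2(k-1)<2k$. This contradiction proves Theorem~\ref{frame}, and with it Theorem~\ref{main}. \qed

\end{document}
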